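# Polynomial corners in finite fields from the Weil bound for curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Han–Lacey–Yang theorem on polynomial corners in $\mathbb F_p^2$, and of their smoothing inequality. The only exponential sum estimate used is the classical Weil–Bombieri bound on curves. One argument covers all linearly independent pairs of polynomials, with no cases according to degree. It also lowers the best known density threshold from $p^{-1/14}$ to $p^{-1/12}$.

## 1. Results and background

Throughout, $p$ is prime and $P,Q\in\mathbb F_p[y]$ are linearly independent polynomials of degree at most $d$, with $P(0)=Q(0)=0$. Constants in $\ll$ and $O(\cdot)$ depend only on $d$. We write $\mathbb E$ for an average and $\|f\|_r=(\mathbb E|f|^r)^{1/r}$.

For functions on $\mathbb F_p^2$, let $\mathbb E_1$ and $\mathbb E_2$ denote averaging in $x_1$ and in $x_2$. Put
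$$
\mathcal A(f,g)(x)=\mathbb E_{y\in\mathbb F_p}\, f(x_1+P(y),x_2)\,g(x_1,x_2+Q(y)),
$$
$$
\|f\|_{\rm row}^4=\mathbb E_2(\mathbb E_1|f|^2)^2,\qquad \|g\|_{\rm col}^4=\mathbb E_1(\mathbb E_2|g|^2)^2 .
$$
By Cauchy–Schwarz, both norms lie between $\|\cdot\|_2$ and $\|\cdot\|_4$.

**Theorem 1.** There is $C=C(d)$ such that, if $A\subset\mathbb F_p^2$ has density $\delta=|A|/p^2\ge Cp^{-1/12}$, then at least $\delta^3p^3/64$ pairs $(x,y)\in\mathbb F_p^2\times\mathbb F_p$ satisfy
$$
(x_1,x_2),\quad (x_1+P(y),x_2),\quad (x_1,x_2+Q(y))\in A .
$$
These pairs give $\gg\delta^3p^3$ different triples, each consisting of three distinct points.

**Theorem 2.** For all $f,g:\mathbb F_p^2\to\mathbb C$,
$$
\|\mathcal A(f,g)-\mathbb E_1f\cdot\mathbb E_2g\|_2\ll p^{-1/8}\|f\|_{\rm row}\|g\|_{\rm col}\le p^{-1/8}\|f\|_4\|g\|_4 .
$$

### Previous results

Bourgain and Chang [2] began the quantitative study of polynomial progressions in $\mathbb F_p$. Peluse [11] and Dong, Li and Sawin [3] treated $x,\ x+P(y),\ x+Q(y)$. For the particular pattern $x,\ x+y,\ x+y^2$, sums in one variable are known to suffice [2, 8]. For corners the following is known.

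* Han, Lacey and Yang [4, Theorem 1.1] found $\gg p^{3-3/16}$ corners when $\delta\ge Cp^{-1/16}$, provided that $P,Q$ have distinct degrees or are both quadratic. For distinct degrees they proved the $L^4$ form of Theorem 2 [4, Theorem 1.2]. Following [3], they use Katz's extension [6] of Deligne's theorem to get square-root cancellation on a threefold. The quadratic case needs a separate argument with Gauss sums and Bombieri's bound.
* Li, Shen, Truong and Wu [9] obtained the best previous threshold, $\delta\ge Cp^{-1/14}$, for all independent pairs. They supplement the argument of [4] with Katz–Laumon estimates for Fourier transforms of perverse sheaves.
* Kuca [7], Lim [10], and He and Shao [5] proved power savings for more general patterns. These results do not give the exponent of [4]. For example, the density exponent in [10] is $1/122880$.

### What is new

Theorems 1 and 2 contain both theorems of [4] and the main theorem of [9]. The main contribution is the simpler proof.

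As in [3, 4], we expand a square and bound the norm of a $p\times p$ matrix through its Gram matrix. Those papers write the matrix in the Fourier basis, where each Gram entry is a sum over a threefold. We write it in the standard basis, where each Gram entry is a sum over a curve. It then remains to show that the phase is rarely constant on a component of that curve. Lemma 3 does this by looking at one point of the component. This replaces Katz's theorem, the smoothness checks, the separate quadratic case, and the sheaf theory of [9].

Grouping pairs $(y,z)$ by the value of $P(y)-P(z)$ appears in [11]. It is also used in [9], together with Bombieri's bound, for an auxiliary estimate. The row and column norms are implicit in [4] and are exploited in [9]. Our exponent $1/12$ comes from dividing $1_A$ by its row and column densities before applying Theorem 2.

## 2. The bound for curves

Let $e(t)=\exp(2\pi it/p)$, and let $k$ be an algebraic closure of $\mathbb F_p$. Theorem 2 is trivial for bounded $p$, since $\|f\|_\infty\le p\|f\|_2$. In Sections 2–4 we therefore assume $p>d^4$.

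We quote one estimate, a classical consequence of Weil's Riemann hypothesis for curves.

**Weil–Bombieri bound** [1, Theorem 6]. *Let $X$ be an absolutely irreducible affine curve of degree $m$, defined over $\mathbb F_p$. Let $\varphi$ be a polynomial over $\mathbb F_p$ of degree at most $d$ that is not constant on $X$. If $p>md$, then $\sum_{x\in X(\mathbb F_p)}e(\varphi(x))=O_{m,d}(\sqrt p)$.*

The hypothesis in [1] is that $\varphi$ is not of the form $\psi^p-\psi$ on $X$. This holds because $\varphi$ has between $1$ and $md<p$ poles, counted with multiplicity.

We use the bound in the following form.

> **(W)** Let $V\subset k^n$, $n\le4$, be defined by at most three equations over $\mathbb F_p$ of degree at most $d$. Let $\varphi$ be a polynomial over $\mathbb F_p$ of degree at most $d$ that takes each value only finitely often on $V$. Then
> $$\Big|\sum_{x\in V\cap\mathbb F_p^n}e(\varphi(x))\Big|\ll\sqrt p .$$

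Indeed, every irreducible component of $V$ is then a point, or a curve on which $\varphi$ is not constant. By Bézout's inequality the degrees of the components sum to at most $d^3$, and only $O(1)$ points are isolated or lie on two components. Any other point of $V\cap\mathbb F_p^n$ lies on a unique component. That component is fixed by Frobenius and hence defined over $\mathbb F_p$. Apply the quoted bound to each such component.

## 3. The key estimate

For $u,w\in\mathbb F_p$, let $V(u,w)$ be the set of $(y,z,s,t)\in k^4$ satisfying
$$
P(y)-P(z)=u,\qquad P(s)-P(t)=w,\qquad Q(y)-Q(z)=Q(s)-Q(t). \tag{1}
$$

**Lemma 3.** Let $R=aP+bQ$, where $a,b\in\mathbb F_p$ and $b\ne0$. Call $(u,w)$ *bad* if $R(z)-R(t)$ takes some value infinitely often on $V(u,w)$. There is a set $U$ of size $O(1)$ such that, for each $u\notin U$, the pair $(u,w)$ is bad for only $O(1)$ values of $w$.

*Proof.* The polynomials $P,R$ are independent, vanish at $0$, and have degree less than $p$. So their derivatives are independent. Write $P'=DP_0$ and $R'=DR_0$ with $P_0,R_0$ coprime. These two polynomials are not both constant, so the set $Z\subset k$ of roots of $P_0R_0$ satisfies $1\le|Z|\le2d$. Put
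$$
U=\{P(y)-P(z):y,z\in Z\}.
$$

Suppose that $u\notin U$ and $(u,w)$ is bad. Then $V(u,w)$ contains a closed irreducible curve $X$ on which $R(z)-R(t)$ is constant. By (1), we have $R(y)-R(s)=R(z)-R(t)+a(u-w)$. Hence all four functions
$$
P(y)-P(z),\qquad R(z)-R(t),\qquad P(s)-P(t),\qquad R(y)-R(s) \tag{2}
$$
are constant on $X$. This has two consequences.

First, the four coordinates are integral over the $k$-algebra generated by any one of them. So each coordinate is a finite map from the curve $X$ to the affine line, and therefore takes every value in $k$.

Second, the Jacobian determinant of (2) vanishes on $X$, because at each point the four gradients annihilate a nonzero tangent vector. Written out, this says
$$
R'(y)P'(z)P'(s)R'(t)=P'(y)R'(z)R'(s)P'(t).
$$
Since $X$ is irreducible and no coordinate is constant on it, we may cancel $D(y)D(z)D(s)D(t)$. Thus, at every point of $X$,
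$$
R_0(y)P_0(z)P_0(s)R_0(t)=P_0(y)R_0(z)R_0(s)P_0(t). \tag{3}
$$

Now choose a point of $X$ with $z\in Z$. Exactly one of $P_0(z)$ and $R_0(z)$ is zero, so (3) forces one of $y,s,t$ to lie in $Z$. It is not $y$, since $u\notin U$.

Given $u$, this leaves only $O(1)$ possibilities for the point, independently of $w$:

* there are at most $2d$ choices of $z\in Z$;
* the first equation of (1) leaves at most $d$ choices of $y$;
* there are at most $4d$ ways to choose one of $s,t$ and its value in $Z$;
* the third equation of (1) leaves at most $d$ values for the other.

The point determines $w=P(s)-P(t)$, so at most $8d^4$ values of $w$ are possible. ∎

**Lemma 4.** Let $R=aP+bQ$ with $(a,b)\in\mathbb F_p^2\setminus\{0\}$. For all $\alpha,\beta:\mathbb F_p\to\mathbb C$,
$$
\Big|\mathbb E_{y,z}\,\alpha\big(P(y)-P(z)\big)\,\beta\big(Q(y)-Q(z)\big)\,e(R(z))\Big|\ll p^{-1/4}\|\alpha\|_2\|\beta\|_2 .
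$$

*Proof.* By the symmetry between $P$ and $Q$, we may assume $b\neq0$. Define a $p\times p$ matrix by
$$
N(u,v)=\sum_{\substack{y,z\in\mathbb F_p\\ P(y)-P(z)=u,\ \ Q(y)-Q(z)=v}}e(R(z)).
$$
The average in the lemma is $p^{-2}\sum_{u,v}\alpha(u)N(u,v)\beta(v)$. Its modulus is at most $p^{-1}\|N\|_{\rm op}\|\alpha\|_2\|\beta\|_2$, so it suffices to prove $\|N\|_{\rm op}\ll p^{3/4}$.

The Gram matrix $S=NN^*$ has entries
$$
S(u,w)=\sum_vN(u,v)\overline{N(w,v)}=\sum_{(y,z,s,t)\in V(u,w)\cap\mathbb F_p^4}e\big(R(z)-R(t)\big).
$$
By (W),
$$
|S(u,w)|\ll p^{1/2}\qquad\text{unless $(u,w)$ is bad.} \tag{4}
$$

The values of $R(z)$ and $P(y)-P(z)$ determine $(y,z)\in k^2$ up to finitely many choices. So (W) also gives $|N(u,v)|\ll p^{1/2}$ for all $u,v$. Moreover $\sum_v|N(u,v)|\le dp$, since $P(y)-P(z)=u$ has at most $dp$ solutions in $\mathbb F_p^2$. Hence
$$
|S(u,w)|\ll p^{3/2}\qquad\text{for all }u,w. \tag{5}
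$$

Take $U$ from Lemma 3. Row $u$ of $N$ has Euclidean length $S(u,u)^{1/2}\ll p^{3/4}$. Deleting the $O(1)$ rows indexed by $U$ therefore changes the norm by $O(p^{3/4})$. For $u\notin U$, Lemma 3 together with (4) and (5) gives
$$
\sum_w|S(u,w)|\ll p\cdot p^{1/2}+p^{3/2}\ll p^{3/2}.
$$
The squared norm of the remaining matrix is the largest eigenvalue of $(S(u,w))_{u,w\notin U}$. This is at most the largest absolute row sum, which is $O(p^{3/2})$. ∎

## 4. Proof of Theorem 2

Since $\mathcal A(\mathbb E_1f,\mathbb E_2g)=\mathbb E_1f\cdot\mathbb E_2g$, we have
$$
\mathcal A(f,g)-\mathbb E_1f\cdot\mathbb E_2g=\mathcal A(f-\mathbb E_1f,\,g)+\mathcal A(\mathbb E_1f,\,g-\mathbb E_2g).
$$
The operator $\mathbb E_1$ is an orthogonal projection on each row, so $\mathbb E_1f$ and $f-\mathbb E_1f$ have row norm at most $\|f\|_{\rm row}$. The same holds for $g$ and columns. It therefore suffices to prove
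$$
\|\mathcal A(f,g)\|_2^2\ll p^{-1/4}
$$
when $\|f\|_{\rm row}=\|g\|_{\rm col}=1$ and either $\mathbb E_1f=0$ or $\mathbb E_2g=0$.

Write $\widehat F(h)=\mathbb E_xF(x)e(-h\cdot x)$ for $h\in\mathbb F_p^2$. Set
$$
F_u(x)=f(x_1+u,x_2)\overline{f(x)},\qquad G_v(x)=g(x_1,x_2+v)\overline{g(x)},
$$
and let $\alpha_h(u)=\widehat{F_u}(h)$ and $\beta_h(v)=\widehat{G_v}(-h)$. Expanding the square and then applying Parseval's identity in $x$ gives
$$
\|\mathcal A(f,g)\|_2^2=\mathbb E_{y,z}\mathbb E_x\,F_{P(y)-P(z)}(x_1+P(z),x_2)\,G_{Q(y)-Q(z)}(x_1,x_2+Q(z))=\sum_{h\in\mathbb F_p^2}I(h),
$$
where
$$
I(h)=\mathbb E_{y,z}\,\alpha_h\big(P(y)-P(z)\big)\,\beta_h\big(Q(y)-Q(z)\big)\,e\big(h_1P(z)-h_2Q(z)\big).
$$

By Parseval, $\sum_h\|\alpha_h\|_2^2=\mathbb E_u\|F_u\|_2^2=\|f\|_{\rm row}^4=1$. Likewise $\sum_h\|\beta_h\|_2^2=1$. Lemma 4 and Cauchy–Schwarz now give
$$
\sum_{h\ne0}|I(h)|\ll p^{-1/4}\sum_h\|\alpha_h\|_2\|\beta_h\|_2\le p^{-1/4}.
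$$

For $h=0$ we have $\alpha_0(u)=\sum_\xi|\widehat f(\xi)|^2e(\xi_1u)$ and $\beta_0(v)=\sum_\eta|\widehat g(\eta)|^2e(\eta_2v)$. Therefore
$$
I(0)=\sum_{\xi,\eta\in\mathbb F_p^2}|\widehat f(\xi)|^2\,|\widehat g(\eta)|^2\,\big|\mathbb E_y\,e(\xi_1P(y)+\eta_2Q(y))\big|^2 .
$$
The terms with $\xi_1=\eta_2=0$ vanish, because $\mathbb E_1f=0$ or $\mathbb E_2g=0$. In every other term $\xi_1P+\eta_2Q$ is nonconstant, so (W) with $V=k$ bounds the last factor by $O(1/p)$. Hence $I(0)\ll p^{-1}\|f\|_2^2\|g\|_2^2\le p^{-1}$. ∎

## 5. Proof of Theorem 1

Let $r=\mathbb E_11_A$ and $c=\mathbb E_21_A$ be the row and column densities of $A$. Call a row or column *heavy* if its density is at least $\delta/4$. Put $f=1_A/r$ on heavy rows and $g=1_A/c$ on heavy columns, and let each function be zero elsewhere.

Then $\mathbb E_1f$ and $\mathbb E_2g$ are the indicator functions of the heavy rows and the heavy columns. Also $0\le f,g\le(4/\delta)1_A$. It follows that $\mathbb E_1f^2\le4/\delta$ and $\mathbb E_2g^2\le4/\delta$, so
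$$
\|f\|_{\rm row}\|g\|_{\rm col}\le4/\delta .
$$

The rows that are not heavy contain at most a quarter of $A$, and the same is true of the columns. Hence $\mathbb E[1_A\cdot\mathbb E_1f\cdot\mathbb E_2g]\ge\delta/2$. Since $\|1_A\|_2=\delta^{1/2}$, Cauchy–Schwarz and Theorem 2 give
$$
\mathbb E[1_A\,\mathcal A(f,g)]\ge\frac\delta2-O\big(p^{-1/8}\delta^{-1/2}\big)\ge\frac\delta4,
$$
provided that $\delta\ge Cp^{-1/12}$ with $C$ large enough. Using $f,g\le(4/\delta)1_A$ again, we obtain
$$
\mathbb E[1_A\,\mathcal A(1_A,1_A)]\ge\frac{\delta^3}{64}.
$$
This is the required count of pairs $(x,y)$.

At most $2d\,\delta p^2$ of these pairs have $P(y)Q(y)=0$, which is fewer than half of them when $C$ is large. Each remaining pair gives three distinct points, and each triple arises from at most $d$ values of $y$. So there are at least $\delta^3p^3/(128d)$ different triples. ∎

**Remark.** When $\delta\ge Cp^{-1/16}$, Theorem 1 gives the $\gg p^{3-3/16}$ triples asserted in [4, Theorem 1.1]. Applying Theorem 2 to $f_1(x_1+x_2)$ and $f_2(x_1+x_2)$ gives
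$$
\big\|\mathbb E_yf_1(\cdot+P(y))f_2(\cdot+Q(y))-\mathbb Ef_1\,\mathbb Ef_2\big\|_2\ll p^{-1/8}\|f_1\|_2\|f_2\|_2
$$
for $f_1,f_2:\mathbb F_p\to\mathbb C$. This is the estimate of Dong, Li and Sawin [3], which therefore also follows from the bound for curves.
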